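\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Ideal hypercyclicity, chaos, and compact perturbations]{Ideal hypercyclicity, chaos, and compact perturbations in Banach spaces of nontrivial type}
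\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator on a separable complex Banach space $X$ of nontrivial type, for instance a superreflexive space. We determine, in terms of the Weyl spectrum and the Fredholm index, whether $T$ has a compact perturbation which is hypercyclic, chaotic, or hypercyclic with respect to an ideal $\mathsf{I}$ of sets of density zero. In the last case the answer is the same for the Banach, asymptotic, and logarithmic densities, and it coincides with the answer for frequent hypercyclicity. No basis or approximation property is assumed.

As applications, we show that every reiteratively hypercyclic operator on $X$ is a norm limit of operators which are simultaneously chaotic, mixing, and frequently hypercyclic. In particular, $X$ supports a frequently hypercyclic operator if and only if it supports a chaotic one, if and only if it supports a reiteratively hypercyclic one. We characterize these spaces by a spectral condition.
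\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a separable infinite-dimensional complex Banach space and $T$ is a bounded operator on $X$. An orbit of $T$ can be dense in many ways, according to how large its sets of return times are. Each ideal $\mathsf{I}$ of ``small'' sets of integers leads to its own notion of $\mathsf{I}$-hypercyclicity, and Leonetti \cite{Leo} studied how these notions are related for a fixed operator. The classical ones are known to differ from each other and from chaos, even on Hilbert spaces \cite{BR, GMM, Men}. Here we ask which of these differences survive a compact perturbation, and which of them affect the class of spaces supporting such operators.

We answer both questions for spaces of \emph{nontrivial type}, that is, of Rademacher type $p$ for some $p>1$. This class contains all superreflexive spaces. For every such space $X$, we show that:
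\begin{enumerate}[label={\rm (\roman*)}]
\item The existence of a hypercyclic, frequently hypercyclic, or chaotic compact perturbation of $T$ is decided by the Weyl spectrum and the Fredholm index (see Theorem \ref{thm:main}).
\item Every reiteratively hypercyclic operator on $X$ is a norm limit of chaotic frequently hypercyclic operators (see Corollary \ref{cor:limit}).
\item If $X$ supports a frequently hypercyclic operator, or just a reiteratively hypercyclic one, then it supports a chaotic frequently hypercyclic operator (see Corollary \ref{cor:spaces}). It is also enough that $X$ supports an operator whose spectrum is a perfect subset of the unit circle (see Corollary \ref{cor:circle}).
\end{enumerate}
General references on linear dynamics are \cite{BM, GEP}.

\subsection{Preliminaries on ideals}
An ideal on $\omega:=\{0,1,2,\ldots\}$ is a family $\mathsf{I}$ of subsets of $\omega$ which is closed under subsets and finite unions, contains the finite sets, and does not contain $\omega$. As in \cite{Leo}, we write $\mathsf{B}\subseteq\mathsf{Z}\subseteq\mathsf{L}$ for the ideals of sets with Banach, asymptotic, and logarithmic density zero, respectively.

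Set $N(x,U):=\{n\in\omega: T^nx\in U\}$. The operator $T$ is \emph{$\mathsf{I}$-hypercyclic} if there is $x\in X$ with $N(x,U)\notin\mathsf{I}$ for all nonempty open sets $U\subseteq X$. The ideal of finite sets gives hypercyclicity, $\mathsf{B}$ gives \emph{reiterative} hypercyclicity, and $\mathsf{Z}$ gives \emph{upper frequent} hypercyclicity. If all the sets $N(x,U)$ have positive lower asymptotic density, then $T$ is \emph{frequently hypercyclic}. Moreover, $T$ is \emph{chaotic} if it is hypercyclic and has a dense set of periodic points, and \emph{mixing} if $T^n[U]\cap V\neq\emptyset$ for all nonempty open sets $U,V$ and all large $n$.

\begin{defi}
An ideal $\mathsf{I}$ is \textbf{moderate} if $\mathsf{B}\subseteq\mathsf{I}$ and no set in $\mathsf{I}$ has positive lower asymptotic density.
\end{defi}

For instance, $\mathsf{B}$, $\mathsf{Z}$, and $\mathsf{L}$ are moderate. If $\mathsf{I}$ is moderate, then frequent hypercyclicity implies $\mathsf{I}$-hypercyclicity, which in turn implies $\mathsf{B}$-hypercyclicity.

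\subsection{Weyl spectrum and main result}
An operator is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index is the dimension of the kernel minus the codimension of the range. Define
\begin{align*}
\Sigma_0(T)&:=\{z\in\C: T-z\text{ is not upper semi-Fredholm}\},\\
\Sigma(T)&:=\{z\in\C: T-z\text{ is not Fredholm of index }0\}.
\end{align*}
The set $\Sigma(T)$ is the \emph{Weyl spectrum} of $T$. We will use the condition
\begin{equation}\label{W}\tag{W}
\operatorname{ind}(T-z)\ge 0\quad\text{for all }z\notin\Sigma_0(T).
\end{equation}
If $T-z$ has dense range for all $z$, as happens when $T$ is hypercyclic, then \eqref{W} holds and $\Sigma(T)=\sigma(T)$.

\begin{thm}\label{thm:main}
Let $X$ have nontrivial type, let $T$ be an operator on $X$, and let $\mathsf{I}$ be a moderate ideal.
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{m1} $T$ has a hypercyclic compact perturbation if and only if \eqref{W} holds and every nonempty clopen subset of $\Sigma(T)$ meets the unit circle $\T$. In this case, $T$ has a mixing compact perturbation.
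\item\label{m2} $T$ has an $\mathsf{I}$-hypercyclic compact perturbation if and only if \eqref{W} holds and every nonempty clopen subset of $\Sigma(T)$ contains infinitely many points of $\T$. In this case, $T$ has a compact perturbation which is mixing and frequently hypercyclic.
\item\label{m3} $T$ has a chaotic compact perturbation if and only if \eqref{W} holds and every nonempty clopen subset of $\Sigma(T)$ contains infinitely many roots of unity. In this case, $T$ has a compact perturbation which is chaotic, mixing, and frequently hypercyclic.
\end{enumerate}
If, in addition, $\sigma(T)=\Sigma(T)$, then these perturbations can be chosen with arbitrarily small norm.
\end{thm}

\subsection{Earlier work}
Hereditarily indecomposable spaces support no chaotic operator \cite{BMP}, no frequently hypercyclic operator \cite{Shk}, and no reiteratively hypercyclic operator \cite{CM}, because all these operators have perfect spectrum. Such spaces can be uniformly convex \cite{Fer}. In the opposite direction, de la Rosa, Frerick, Grivaux, and Peris \cite{DFGP} constructed chaotic frequently hypercyclic operators on every complex space with an unconditional Schauder decomposition. They asked for a characterization of the spaces which support a frequently hypercyclic, respectively a chaotic, operator. Cardeccia and Muro \cite{CM} asked whether a space without frequently hypercyclic operators can support a reiteratively hypercyclic one. Corollary \ref{cor:spaces} answers both questions for spaces of nontrivial type. We do not settle them for spaces of trivial type.

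On Hilbert spaces, the spectral description of limits and compact perturbations of hypercyclic operators is due to Herrero \cite{Her1} and Herrero and Wang \cite{HW}; see \cite{Her2} for chaotic operators. It rests on the approximation theory which grew out of the theorem of Apostol, Foia\c{s}, and Voiculescu on quasitriangular operators \cite{AFV}. Apostol and Voiculescu extended the latter theorem to $\ell_p$ and $c_0$, see the account in \cite{Boe}. To our knowledge, Theorem \ref{thm:main} is the first result of Herrero's kind for a general class of Banach spaces, and item \ref{m2} is new also on Hilbert spaces. Our proof does not use \cite{AFV}. The main new step is the closing lemma of Section \ref{sec:closing}, which produces periodic points from spectral data alone.

\subsection{Plan}
Section \ref{sec:return} contains a necessary condition for $\mathsf{B}$-hypercyclicity and a sufficient condition for frequent hypercyclicity, both valid on every $X$. In Section \ref{sec:blocks} we place Euclidean blocks inside $r$ prescribed subspaces at a cost $o(\sqrt r)$. A compact planar set is covered by $O(\eta^{-2})$ discs of radius $\eta$, so this lets us attach, at a small cost, long Jordan blocks of weight comparable to $\eta$ all along the essential spectrum. We use these blocks to remove isolated eigenvalues in Section \ref{sec:basic} and to prove the closing lemma in Section \ref{sec:closing}. The proof of Theorem \ref{thm:main} and its applications follow in Section \ref{sec:applications}.

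\subsection{Notations}
We write $\D(z,\rho)$ for an open disc and $x\otimes f$ for the operator $y\mapsto f(y)x$. A \emph{root vector} of an operator $A$ with eigenvalue $\lambda$ is a nonzero element of $\bigcup_k\ker(A-\lambda)^k$. An eigenvalue is \emph{simple} if it has algebraic multiplicity one. The following standard facts are used freely, see \cite{GGK, Mul}.
\begin{enumerate}[label={\rm (\textsc{f}\arabic*)}]
\item The sets $\Sigma_0(A)\subseteq\Sigma(A)$ are nonempty and compact. They are invariant under compact perturbations, and so is the index, which is locally constant outside $\Sigma_0(A)$.
\item\label{Fkato} If $\lambda\in\Sigma_0(A)$ and $\theta>0$, then every closed subspace of finite codimension contains an infinite-dimensional subspace $Y$ with $\|(A-\lambda)|_Y\|\le\theta$. Moreover, $Y$ contains a unit vector at distance $1$ from any given finite-dimensional subspace.
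\item\label{Fmero} If a holomorphic family of Fredholm operators on a connected open set is invertible at one point, then its inverse is meromorphic. For the family $A-z$, the poles are eigenvalues with Riesz projections of finite rank.
\item The spectrum is upper semicontinuous. If $F$ is a finite-dimensional invariant subspace, then $\sigma(A)$ is the union of the spectra of the operators induced on $F$ and on $X/F$.
\end{enumerate}

\section{Return sets and the unit circle}\label{sec:return}

No assumption on the type of $X$ is made in this section. The first result sharpens the theorems on isolated points in \cite{CM, Shk}; partial results in this direction were obtained by Beise \cite{Bei}. Counting zeros of entire functions of exponential type zero is Shkarin's idea \cite{Shk}, and the bidual is used similarly in \cite{CM}.

\begin{prop}\label{prop:necessary}
If $T$ is $\mathsf{B}$-hypercyclic, then every nonempty clopen subset of $\sigma(T)$ contains infinitely many points of $\T$.
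\end{prop}
\begin{proof}
The restriction of $T$ to the range of a nonzero Riesz projection is again $\mathsf{B}$-hypercyclic. Hence it is enough to show that $\sigma(T)\cap\T$ is infinite. Suppose that it is contained in a set of $s$ points $\lambda_1,\ldots,\lambda_s\in\T$, and write $p(z):=\prod_j(z-\lambda_j)=\sum_kp_kz^k$. Since $p(T)$ has dense range, there are $\varphi\in X^*$ and a bounded nonempty open set $U$ with $\Real\varphi(p(T)u)\ge1$ for all $u\in U$. Fix $x$ with $N(x,U)\notin\mathsf{B}$.

Consider the shift on the compact space $((\C\cup\{\infty\})\times\{0,1\})^{\mathbb Z}$, whose points we write as $(F_n,a_n)_n$. Let $\zeta$ be a point with $\zeta_n=(\varphi(T^nx),1_{N(x,U)}(n))$ for $n\ge0$. Take a limit of empirical measures along long intervals, tending to infinity, on which $N(x,U)$ has density bounded below, and pass to an ergodic component. This gives an ergodic measure $\nu$, carried by the limit points of the forward orbit of $\zeta$, with $\nu(a_0=1)>0$.

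For $\nu$-almost every point, the set $\{n:a_n=1\}$ has a positive density in both directions. Hence $g(n):=\min\{k\ge0:a_{n-k}=1\}$ is $o(|n|)$. The point is the limit of the shifts of $\zeta$ by some integers $n_i\to\infty$. For each $n$ and all large $i$ we have $\|T^{n_i+n}x\|\le\|T\|^{g(n)}\sup_{u\in U}\|u\|$. Taking weak$^*$ limits along a free ultrafilter, we get $x_n\in X^{**}$, $n\in\mathbb Z$, such that
$$
T^{**}x_n=x_{n+1},\qquad \|x_n\|\le e^{o(|n|)},\qquad F_n=x_n(\varphi).
$$
Moreover,
\begin{equation}\label{eq:pF}
\Real\sum\nolimits_kp_kF_k\ge1\quad\text{whenever }a_0=1 .
\end{equation}
Define $h(z):=\sum_{n\ge0}F_nz^{-n-1}$ for $|z|>1$ and $h(z):=-\sum_{n\ge1}F_{-n}z^{n-1}$ for $|z|<1$. Outside $\sigma(T)$ both series equal $((z-T^{**})^{-1}x_0)(\varphi)$, so $h$ extends holomorphically to $\C\setminus\{\lambda_1,\ldots,\lambda_s\}$. By Cauchy's theorem,
$$
F_n=\sum_j\lambda_j^nf_j(n),\qquad\text{where}\quad f_j(t):=\frac1{2\pi i}\oint_{|z-\lambda_j|=\rho}(z/\lambda_j)^t\,h(z)\,dz .
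$$
Since $\rho>0$ can be taken arbitrarily small, each $f_j$ is entire of exponential type zero. So is $\Theta_j(t):=f_j(t)\overline{f_j(\bar t)}$, which is real on $\mathbb R$.

The numbers $\Theta_j(n)$ are Borel functions of the point. Shifting the point replaces $h$ by $zh-F_0$, hence $\Theta_j(n)$ by $\Theta_j(n+1)$. Suppose that a rational $b$ lies strictly between $\Theta_j(0)$ and $\Theta_j(1)$ with positive probability. Then, almost surely, $\Theta_j-b$ changes sign in $[n,n+1]$ for a set of $n$ of positive density. By Jensen's formula this is impossible for a function of type zero. Therefore, almost surely, $\Theta_j$ is constant on $\mathbb Z$, and hence on $\C$. Thus $f_j$ vanishes either everywhere or nowhere, and so it is constant by Hadamard's theorem. It follows that $\sum_kp_kF_k=0$ almost surely, which contradicts \eqref{eq:pF}.
\end{proof}

The set $\sigma(T)\cap\T$ may well be countable, so we need a criterion for frequent hypercyclicity which uses only countably many eigenvalues.

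\begin{defi}
A root vector $v$ of $A$ with eigenvalue $\lambda$ \textbf{has a tame chain} if there are $C\ge1$ and vectors $v_0=v,v_1,v_2,\ldots$ such that
$$
(A-\lambda)v_k=v_{k-1}\quad(k\ge1),\qquad \|v_k\|\le C^{k+1}(k!)^2\quad(k\ge0).
$$
\end{defi}

\begin{prop}\label{prop:criterion}
Suppose that the eigenvectors of $A$ which have a unimodular eigenvalue and a tame chain span a dense subspace $X_0$ of $X$. Then $A$ is frequently hypercyclic.
\end{prop}
\begin{proof}
Set $c_j:=2^{10j}$ and $\Pi(z):=\prod_{j\ge1}(1-z/c_j)^{2^j}$. Splitting the product at $c_j\approx R$ gives an absolute constant $C_0$ with
$$
M(R):=\prod\nolimits_j(1+R/c_j)^{2^j}\le\exp\big(C_0(1+R)^{1/10}\big).
$$
If $|z-c_j|\le2\rho c_j\le c_j/4$, then $|\Pi(z)|\le(2\rho)^{2^j}M(2c_j)$. Hence we can fix $\rho\in(0,1/8]$ such that $|\Pi|\le2^{-j}$ on $\overline{\D}(c_j,2\rho c_j)$ for all $j$.

Let $\Gamma_j$ be the circle $|\zeta-c_j|=c_j/2$, where $j\ge2$. On $\Gamma_j$, the $j$-th factor of $\Pi$ has modulus $2^{-2^j}$ and the previous one has modulus at least $2^{4\cdot2^j}$. The earlier factors have modulus at least $1$, and the product of the later ones has modulus at least $2^{-2^j}$. In particular, $|\Pi|\ge2^j$ on $\Gamma_j$.

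For $J\subseteq\{2,3,\ldots\}$, put $\varepsilon_J:=2\sum_{j\in J}2^{-j}$ and
$$
F_J(z):=\sum_{j\in J}\left(1_{\D(c_j,c_j/2)}(z)-\frac{\Pi(z)}{2\pi i}\oint_{\Gamma_j}\frac{d\zeta}{\Pi(\zeta)(\zeta-z)}\right).
$$
The jumps across the circles cancel, so $F_J$ extends to an entire function. If $z$ has distance at least $c_j/4$ from $\Gamma_j$ for every $j$, then the terms with the integrals add up to at most $\varepsilon_J|\Pi(z)|$ in modulus. This applies on the discs $\overline{\D}(c_j,2\rho c_j)$ and on the circles $|z|=3c_j$. By the maximum principle, there is an absolute constant $C_1$ with
\begin{align}
|F_J(z)-1_J(j)|&\le\varepsilon_J2^{-j}&&\text{if }|z-c_j|\le2\rho c_j,\label{eq:local}\\
|F_J(z)|&\le\varepsilon_J\exp\big(C_1(1+|z|)^{1/10}\big)&&\text{for all }z.\label{eq:global}
\end{align}
Set $I_j:=\omega\cap[c_j,(1+\rho)c_j]$, and fix $j_0\ge2$ with $2n^{4/5}\le\rho c_j$ for all $j\ge j_0$ and $n\in I_j$.

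\begin{claim}\label{claim:windows}
For each $y\in X_0$ there are $C_y>0$ and a sequence $\beta_j\to0$ with the following property. For every $J$ there is $x_J\in X$ such that $\|x_J\|\le C_y\varepsilon_J$ and
$$
\|A^nx_J-1_J(j)A^ny\|\le\varepsilon_J\beta_j\quad\text{for all }j\ge j_0\text{ and }n\in I_j.
$$
\end{claim}
\begin{proof}
By linearity, we may assume that $y=v_0$ is an eigenvector with eigenvalue $\lambda\in\T$ and tame chain $(v_k)$. Replacing $A$ by $\lambda^{-1}A$ and $v_k$ by $\lambda^kv_k$, we may also assume that $\lambda=1$. Let $\Delta F(t):=F(t+1)-F(t)$, so that $|\Delta^kF(n)|\le\max_{[n,n+k]}|F^{(k)}|$. We apply Cauchy's estimate on discs of radius $k^4$. If $k\ge1$ and $0\le n\le k^5$, then \eqref{eq:global} gives
\begin{equation}\label{eq:ak}
|\Delta^kF_J(n)|\,\|v_k\|\le\varepsilon_Ja_k,\qquad a_k:=C(C/k)^ke^{C_2\sqrt k},
\end{equation}
where $C_2>0$ is absolute. Put $a_0:=C$ and note that $\sum_ka_k<\infty$. Hence $x_J:=\sum_k\Delta^kF_J(0)v_k$ converges, with $\|x_J\|\le C_y\varepsilon_J$, and by induction
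$$
A^nx_J=\sum\nolimits_k\Delta^kF_J(n)v_k\quad\text{for all }n\in\omega.
$$
Now let $j\ge j_0$, $n\in I_j$, and $k^5<n$. Then $k+k^4\le\rho c_j$, so \eqref{eq:local} gives $|\Delta^k(F_J-1_J(j))(n)|\,\|v_k\|\le\varepsilon_J2^{-j}a_k$. For the remaining $k$ we use \eqref{eq:ak}. The claim follows with $\beta_j:=2^{-j}\sum_ka_k+\sum_{k^5\ge c_j}a_k$.
\end{proof}

Let $(y_s)_{s\ge1}$ be a dense sequence in $X_0$, with sequences $\beta^s_j$ as in Claim \ref{claim:windows}. Choose pairwise disjoint infinite arithmetic progressions $J_s$ which start so late that the corresponding vectors $x_s$ satisfy $\|x_s\|\le2^{-s}$, and $\varepsilon_{J_s}\sup_j\beta^s_j\le2^{-s}$. Set $x:=\sum_sx_s$. For $j\in J_s$ with $j\ge j_0$, and $n\in I_j$, we have
$$
\|A^nx-A^ny_s\|\le\sum\nolimits_t\varepsilon_{J_t}\beta^t_j,
$$
which tends to $0$ as $j\to\infty$ by dominated convergence. Since $y_s$ is a finite sum of eigenvectors with unimodular eigenvalues, the set $\{n:\|A^ny_s-y_s\|<\varepsilon\}$ has bounded gaps for each $\varepsilon>0$. Its intersection with $\bigcup_{j\in J_s}I_j$ has positive lower density. Therefore $x$ is a frequently hypercyclic vector.
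\end{proof}

\section{Euclidean blocks in spaces of nontrivial type}\label{sec:blocks}

The first lemma belongs to the circle of ideas of the Milman--Wolfson theorem \cite{MW}. We claim no novelty for it and include a proof for completeness.

\begin{lem}\label{lem:projection}
Let $Z$ have nontrivial type. There is a nondecreasing sequence $1\le b_r=o(\sqrt r)$ such that every subspace of dimension $r$ is the range of a projection of norm at most $b_r$.
\end{lem}
\begin{proof}
Let $\dim E=r$. The space of operators from $Z$ to $E$ is the dual of the projective tensor product of $Z$ and $E^*$, and the projections are the extensions of the trace on $E\otimes E^*$. By the Hahn--Banach theorem, it is enough to bound $|\tr v|$ for operators $v:E\to E$ of the form $v=\sum_t\alpha_t\,x_t\otimes f_t|_E$. Here $\alpha$ is a finitely supported probability, and $x_t\in Z$ and $f_t\in Z^*$ have norm at most $1$. The nonzero eigenvalues of $v$ are, with multiplicity, among those of $\sum_t\alpha_t\,x_t\otimes f_t$ on $Z$. The latter are the nonzero eigenvalues of the integral operator $\Gamma$ on $L_2(\alpha)$ with kernel $(s,t)\mapsto f_s(x_t)$. By Weyl's inequality, $|\tr v|$ is at most the sum of the $r$ largest singular values of $\Gamma$.

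Let $Z$ have type $p>1$ with constant $\tau$, and let $t_1,\ldots,t_k$ be independent with law $\alpha$. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
$$
\E\sup_{\|f\|\le1}\Big|\int|\Real f(x_t)|\,d\alpha(t)-\frac1k\sum_l|\Real f(x_{t_l})|\Big|\le\frac4k\,\E\Big\|\sum_l\pm x_{t_l}\Big\|\le4\tau k^{1/p-1}=:\delta_k .
$$
Fix a sample for which the supremum is at most $\delta_k$. Suppose that $\|f\|,\|f'\|\le1$ and $|(f-f')(x_{t_l})|\le\delta_k$ for all $l$. Applying the bound to $(f-f')/2$ and $i(f-f')/2$, we get $\int|(f-f')(x_t)|^2\,d\alpha(t)\le12\delta_k$.

Hence, for each $\varepsilon>0$, all the functions $t\mapsto f_s(x_t)$ lie within $\varepsilon$ of a subspace of $L_2(\alpha)$ whose dimension $N_\varepsilon$ depends only on $\varepsilon$, $p$, and $\tau$. So $\Gamma$ is the sum of an operator of rank at most $N_\varepsilon$ and an operator of Hilbert--Schmidt norm at most $\varepsilon$, the former having Hilbert--Schmidt norm at most $1$. It follows that $|\tr v|\le\sqrt{N_\varepsilon}+\varepsilon\sqrt r$, which proves the lemma.
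\end{proof}

From now on, $X$ has nontrivial type. Then $X^*$ has finite cotype and, by Pisier's theorem \cite{Pis}, $X$ is $K$-convex. We use the Gaussian form of the latter property, see \cite[Chapters 2 and 3]{Pis2}: there is $K_X\ge1$ such that, for independent standard complex Gaussian variables $\gamma_j$ and all finite sequences $(x_j^*)$ in $X^*$,
\begin{equation}\label{eq:Kconvex}
\Big(\E\big\|\sum\gamma_jx_j^*\big\|^2\Big)^{1/2}\le K_X\sup\Big\{\big|\sum x_j^*(x_j)\big|:\E\big\|\sum\gamma_jx_j\big\|^2\le1\Big\}.
\end{equation}
The case $r=1$ of the next result is essentially the theorem of Figiel and Tomczak-Jaegermann \cite{FT}, and we follow their random method. The point is that the constants depend neither on $m$ nor on $F$.

\begin{prop}\label{prop:blocks}
There are nondecreasing sequences $1\le c(r)=o(\sqrt r)$ and $C(r)\ge1$ with the following property. Let $Y_1,\ldots,Y_r$ be infinite-dimensional subspaces of $X$, let $F\subseteq X$ be a finite-dimensional subspace, and let $H=H_1\oplus\cdots\oplus H_r$ be an orthogonal sum of copies of $\ell_2^m$. Then there are operators $U:H\to X$ and $V:X\to H$ such that\textup{:}
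\begin{enumerate}[label={\rm (\roman*)}]
\item $VU=I$, $V|_F=0$, and $U[H_i]\subseteq Y_i$ for all $i$\textup{;}
\item $\|U\|,\|V\|\le C(r)$\textup{;}
\item $\|UMV\|\le c(r)\|M\|$ for every operator $M$ on $H$ which leaves each $H_i$ invariant.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(b_r)$ be given by Lemma \ref{lem:projection} for the space $L_2(X)$, which has the same type as $X$, and set $b:=K_Xb_r$. For an operator $G$ on $\ell_2^n$, write $\ell(G):=(\E\|G\gamma\|^2)^{1/2}$, where $\gamma$ is a standard Gaussian vector. Fix small numbers $0<\tau_0<\tau$, to be specified later. By Dvoretzky's theorem, for large $n$ there are $G_i:\ell_2^n\to Y_i$ with $\ell(G_i)=1$ and $\|G_i\|\le\tau_0$.

Let $\gamma^1,\ldots,\gamma^r$ be independent copies of $\gamma$, and set $\xi_i:=G_i\gamma^i$. For $a=(a_1,\ldots,a_r)\in H$, define
$$
\tn{a}:=\Big\|\sum\nolimits_i\|a_i\|\,\xi_i\Big\|_{L_2(X)} .
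$$
The $\xi_i$ form a normalized $1$-unconditional sequence. Hence $\tn{\cdot}$ is a norm, and $\tn{Ma}\le\|M\|\,\tn a$ for $M$ as in (iii). Both $\tn{\cdot}$ and its dual norm $\tn{\cdot}_*$ lie between $r^{-1/2}\|\cdot\|$ and $r^{1/2}\|\cdot\|$.

Let $Z\subseteq L_2(X)$ consist of the sums $\sum_i\tilde G_i\gamma^i$ with $\tilde G_i:\ell_2^n\to X$. There is a projection of norm at most $b_r$ from $Z$ onto the span of the $\xi_i$. After averaging over the isometries $\gamma^i\mapsto\pm\gamma^i$, it has the form
$$
\sum\nolimits_i\tilde G_i\gamma^i\longmapsto\sum\nolimits_i\langle\tilde G_i,G_i'\rangle\,\xi_i,\qquad\text{where}\quad\langle G,G'\rangle:=\sum\nolimits_j(G'e_j)(Ge_j),
$$
for some $G_i':\ell_2^n\to X^*$ with $\langle G_i,G_i'\rangle=1$. By \eqref{eq:Kconvex},
\begin{equation}\label{eq:dualgauss}
\Big\|\sum\nolimits_i\|a_i\|\,G_i'\gamma^i\Big\|_{L_2(X^*)}\le b\,\tn a_*\quad\text{for all }a\in H.
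\end{equation}
In particular, $\|G_i'\|\le\ell(G_i')\le b$. Since $X^*$ has finite cotype, an orthonormal family of vectors $e$ with $\|G_i'e\|>\tau$ has at most $k_0$ elements, where $k_0$ depends only on $X$, $b$, and $\tau$. So there is an orthogonal projection $Q_i$ of corank at most $k_0+\dim F$ such that $G_i'':=G_i'Q_i$ has norm at most $\tau$ and takes values in the annihilator of $F$. Inequality \eqref{eq:dualgauss} remains true for the $G_i''$. Moreover,
$$
|\langle G_i,G_i''\rangle-1|\le(k_0+\dim F)\,b\,\tau_0\le\tau,
$$
provided that $\tau_0$ was chosen small enough in terms of $\tau$.

Take independent copies $\gamma^{ik}$ of $\gamma$, for $i\le r$ and $k\le m$, and put $u_{ik}:=G_i\gamma^{ik}$ and $u_{ik}^*:=G_i''\overline{\gamma^{ik}}$. The variable $u^*_{ik}(u_{jl})$ has mean $\langle G_i,G_i''\rangle$ if $(i,k)=(j,l)$, and mean $0$ otherwise. Its variance is the squared Hilbert--Schmidt norm of the matrix $((G_i''e_s)(G_je_t))_{s,t}$, which is at most $\|G_i''\|^2\ell(G_j)^2\le\tau^2$. By rotation invariance and \eqref{eq:dualgauss},
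$$
\E\Big\|\sum a_{ik}u_{ik}\Big\|\le\tn a\quad\text{and}\quad\E\Big\|\sum a_{ik}u^*_{ik}\Big\|\le b\,\tn a_* .
$$
Both random norms are $\tau\|a\|$-Lipschitz functions of the Gaussian vectors. By the Gaussian Poincar\'e inequality, their variances are at most $\tau^2\|a\|^2$.

Now apply Chebyshev's inequality to the variables $u^*_{ik}(u_{jl})$, and to the random norms on $1/2$-nets, of size at most $5^{2rm}$, of the unit spheres of $\tn\cdot$ and $\tn\cdot_*$. If $\tau$ is small enough in terms of $r$ and $m$, then there is an outcome for which the operators $Ua:=\sum a_{ik}u_{ik}$ and $V_0x:=(u^*_{ik}(x))$ satisfy
$$
\|Ua\|\le4\tn a,\qquad\tn{V_0x}\le4b\|x\|,\qquad\tn{V_0Ua-a}\le\tfrac12\tn a .
$$
Set $V:=(V_0U)^{-1}V_0$, so that $\tn{Vx}\le8b\|x\|$. The statement follows with $c(r):=32b$ and $C(r):=8b\sqrt r$.
\end{proof}

\section{Basic perturbation properties}\label{sec:basic}

In this section and the next one, $T$ is a fixed operator which satisfies \eqref{W}. We write $\Sigma_0:=\Sigma_0(T)$, $\Sigma:=\Sigma(T)$, and $\Omega:=\Sigma\setminus\Sigma_0$. Then $T-z$ is Fredholm for all $z\notin\Sigma_0$, and $\Omega$ is the open set where its index is positive. In particular, $\partial\Sigma\subseteq\Sigma_0$.

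For $\eta>0$, let $\Sigma^\eta$ be the open $\eta$-neighborhood of $\Sigma$. Fix a maximal $\eta$-separated set $\{\lambda_1,\ldots,\lambda_r\}\subseteq\Sigma_0$, where $r=r(\eta)$, and put $\D_i:=\D(\lambda_i,2\eta)$. Then
$$
\Sigma^\eta\subseteq\mathcal O:=\Omega\cup\D_1\cup\cdots\cup\D_r .
$$
Since $r(\eta)=O(\eta^{-2})$ and $c(r)=o(\sqrt r)$, we have
\begin{equation}\label{eq:kappa}
\kappa(\eta):=3\eta\,c(r(\eta))\longrightarrow0\quad\text{as }\eta\to0 .
\end{equation}

\begin{defi}
A pair $(A,E)$ is \textbf{admissible} if $A-T$ is compact, $E$ is a finite-dimensional invariant subspace of $A$, $\sigma(A|_E)\subseteq\Sigma$, and the eigenvalues of $A|_E$ which lie in $\Omega$ are simple. An \textbf{extension} of $(A,E)$ is an admissible pair $(A',E')$ with $E\subseteq E'$ and $A'=A$ on $E$.
\end{defi}

\begin{lem}\label{lem:onto}
Let $R$ be a Fredholm operator of index $n\ge0$ on a Banach space, and let $P$ be a finite-dimensional subspace with $\dim(P\cap\ker R)\le n$. Then there are arbitrarily small finite-rank operators $L$, vanishing on $P$, such that $R+L$ is onto.
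\end{lem}
\begin{proof}
Let $y_1,\ldots,y_d$ be a basis of a complement of $\ran R$. As $\dim\ker R=n+d$, there are $k_1,\ldots,k_d\in\ker R$ which are independent modulo $P$. Let $f_1,\ldots,f_d$ be biorthogonal functionals vanishing on $P$. Then $L:=t\sum_jy_j\otimes f_j$ works for every $t\neq0$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $(A,E)$ be admissible. There are arbitrarily small compact operators $K$, vanishing on $E$, such that $A+K-z$ has dense range for all $z$ in a dense subset of $\C$.
\end{lem}
\begin{proof}
We apply Baire's theorem in the Banach space of compact operators vanishing on $E$. It is enough to show that, for $z\notin\sigma(A|_E)$ and $x\in X$, the operators $K$ with $x\in\ran(A+K-z)$ are dense. Indeed, the condition $\operatorname{dist}(x,\ran(A+K-z))<\varepsilon$ is open, and countably many $z$, $x$, and $\varepsilon$ suffice.

Fix $K$ and set $R:=A+K-z$. If $z\notin\Sigma_0$, apply Lemma \ref{lem:onto} with $P=E$. If $z\in\Sigma_0$ and $\theta>0$, then \ref{Fkato} gives $u$ and $f$ with $\|u\|=\|f\|=f(u)=1$, $f|_E=0$, and $\|Ru\|\le\theta$. The operator $R+(\theta x-Ru)\otimes f$ maps $u$ to $\theta x$.
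\end{proof}

\begin{lem}\label{lem:chain}
Let $(A,E)$ be admissible with $\sigma(A)\subseteq\Sigma^\eta$. Fix $\lambda\in\Sigma_0$, a nonzero $v\in E$, and $\theta>0$. Then there are an extension $(A',E')$ and $v'\in E'$ such that
$$
\|A'-A\|\le2\theta,\quad\sigma(A')\subseteq\Sigma^\eta,\quad(A'-\lambda)v'=v,\quad\|v'\|=\|v\|/\theta .
$$
\end{lem}
\begin{proof}
Take $u$ and $f$ as in the previous proof, with $\|(A-\lambda)u\|\le\theta$ so small that $A_1:=A-(A-\lambda)u\otimes f$ has spectrum in $\Sigma^\eta$. Put $A':=A_1+\theta\|v\|^{-1}v\otimes f$. It induces the same operators as $A_1$ on $E$ and on $X/E$, so it has the same spectrum. Lastly, set $v':=\|v\|u/\theta$ and $E':=E+\C u$.
\end{proof}

We now remove isolated eigenvalues. On Hilbert spaces this goes back to Stampfli \cite{Sta}, and complemented finite-dimensional blocks were used for a related purpose by Davidson and Herrero \cite{DH}.

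\begin{prop}\label{prop:removal}
Let $(A,E)$ be admissible with $\sigma(A)\subseteq\Sigma^\eta$, and fix $\eta'>0$. Then there is an extension $(A',E)$ with $\|A'-A\|\le\kappa(\eta)$ and $\sigma(A')\subseteq\Sigma^{\eta'}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}, after an arbitrarily small perturbation we may assume that $A-z$ is invertible at some point of each component of $\C\setminus\Sigma$. By \ref{Fmero}, the set $\sigma(A)\setminus\Sigma^{\eta'}$ is finite and its Riesz projection $P$ has finite rank $n$, which we may assume to be positive. Note that $E\subseteq\ker P$. Let $f_1,\ldots,f_n$ be a basis of $F:=\ran P$ in which $A|_F$ is upper triangular, with diagonal entries $\mu_j$. Choose indices $i(j)$ such that $\rho_j:=\mu_j-\lambda_{i(j)}$ satisfies $|\rho_j|<2\eta$.

Let $J$ be the nilpotent Jordan block on $\ell_2^{m+1}$, and let $\xi:=(m+1)^{-1/2}(1,\ldots,1)$. Then $\|J\xi-\xi\|=\|J^*\xi-\xi\|=(m+1)^{-1/2}$. So, with respect to $\C\xi\oplus\xi^\perp$,
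\begin{equation}\label{eq:jordan}
J=(1\oplus M_m)+O(m^{-1/2}),\qquad\text{where }\|M_m\|\le1 .
\end{equation}

Choose infinite-dimensional subspaces $Y_i\subseteq\ker P$ with $\|(A-\lambda_i)|_{Y_i}\|\le\theta$. Apply Proposition \ref{prop:blocks} with blocks $H_i$ of dimension $nm$, and with $V$ vanishing on $E+F$. Let $D$ be the operator which equals $\lambda_i$ on $H_i$, and set
\begin{equation}\label{eq:A1}
A_1:=A-(AU-UD)V .
\end{equation}
Then $A_1U=UD$, $A_1=A$ on $E+F$, and $\|A_1-A\|\le\theta\sqrt r\,C(r)^2$. The operator induced by $A$ on $X/F$ has spectrum in $\Sigma^{\eta'}$. For small $\theta$, the same is true for $A_1$.

Define $\iota:F\oplus H\to X$ by $\iota(f,h):=f+Uh$, and $\pi x:=(Px,Vx)$. Then $\pi\iota=I$ and $A_1\iota=\iota(A|_F\oplus D)$. Choose mutually orthogonal $m$-dimensional subspaces $Z_j\subseteq H_{i(j)}$. Identify $\C f_j\oplus Z_j$ with $\C\xi\oplus\xi^\perp$, sending $f_j$ to $\xi$ and $Z_j$ isometrically onto $\xi^\perp$. Let $R$ be the operator on $F\oplus H$ which equals $\rho_j(J-(1\oplus0))$ on each $\C f_j\oplus Z_j$ and vanishes on the orthogonal complement of $\bigoplus_jZ_j$ in $H$. Then $(A|_F\oplus D)+R$ is block upper triangular. Its diagonal blocks are the $\lambda_{i(j)}+\rho_jJ$ and a restriction of $D$, so all its eigenvalues are among the $\lambda_i$.

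Set $A':=A_1+\iota R\pi$. It agrees with $A$ on $E$. It leaves $\ran\iota$ invariant, with eigenvalues in $\Sigma_0$, and induces the same operator as $A_1$ on $X/\ran\iota$. Since $F\subseteq\ran\iota$, we get $\sigma(A')\subseteq\Sigma^{\eta'}$. By \eqref{eq:jordan}, $R=(0\oplus M)+O(m^{-1/2})$, where $M$ leaves each $H_i$ invariant and $\|M\|\le2\eta$. The norms of $\iota$ and $\pi$ are bounded independently of $m$. Therefore $\|\iota R\pi\|\le2\eta\,c(r)+O(m^{-1/2})$, and it is enough to take $m$ large and $\theta$ small.
\end{proof}

\section{A closing lemma}\label{sec:closing}

Fix a set $\Lambda\subseteq\Sigma\cap\T$ for which one of the following holds:
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{ca} $\Lambda=\Sigma\cap\T$, and $\Lambda$ meets every nonempty clopen subset of $\Sigma$;
\item\label{cb} every nonempty clopen subset of $\Sigma$ contains infinitely many points of $\Lambda$.
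\end{enumerate}

\begin{thm}\label{thm:closing}
Let $(A,E)$ be admissible with $\sigma(A)\subseteq\Sigma^\eta$, and fix $y\in X$ and $\varepsilon>0$. Then there are an extension $(A',E')$ and finitely many root vectors $y_j\in E'$ of $A'$ such that
$$
\|A'-A\|\le\kappa(\eta),\qquad\sigma(A')\subseteq\Sigma^{4\eta},\qquad\Big\|y-\sum\nolimits_jy_j\Big\|<\varepsilon .
$$
The eigenvalues of the $y_j$ belong to $\Lambda$, and those which lie in $\Omega$ do not belong to $\sigma(A|_E)$. In case \ref{cb}, the $y_j$ are eigenvectors.
\end{thm}

The proof takes the rest of the section. We first decompose $y$ into pieces attached to the discs $\D_i$. Then we solve the problem in a larger space, where every disc carries infinitely many backward shifts. Lastly, we bring the solution back to $X$. By Lemma \ref{lem:generic}, we may assume that $A^*-z$ is injective for a dense set of $z$; the estimates below leave room for this arbitrarily small perturbation.

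\subsection{Decomposition of a vector}
For $\theta>0$, let $\mathcal C_\theta$ be the set of vectors $v+\sum_{i=1}^rv_{i,m}$ of the following kind. The vector $v$ is a finite sum of root vectors of $A$ with eigenvalues outside $\Sigma_0$. The integer $m\in\omega$ is arbitrary, and $v_{i,-1}=0,v_{i,0},\ldots,v_{i,m}$ are vectors of $X$ with
\begin{equation}\label{eq:defect}
\sum_{i=1}^r\sum_{k=0}^m\|(A-\lambda_i)v_{i,k}-2\eta v_{i,k-1}\|\le\theta .
\end{equation}

\begin{lem}\label{lem:dense}
The set $\mathcal C_\theta$ is dense in $X$ for every $\theta>0$.
\end{lem}
\begin{proof}
We can increase $m$ by inserting zeros at the beginning, so $\mathcal C_\theta$ is convex and balanced. Let $\varphi\in X^*$ satisfy $|\varphi|\le1$ on $\mathcal C_\theta$. We have to prove that $\varphi=0$. First we show that the equation
\begin{equation}\label{eq:localres}
(A^*-z)\chi(z)=\varphi
\end{equation}
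has a holomorphic solution near each point of $\C$.

Fix $i$ and $m$. By homogeneity, $|\varphi(v_m)|\le\theta^{-1}\sum_k\|(A-\lambda_i)v_k-2\eta v_{k-1}\|$ for all $v_0,\ldots,v_m\in X$, where $v_{-1}=0$. By the Hahn--Banach theorem, there are $\chi_0,\ldots,\chi_m\in X^*$ of norm at most $1/\theta$ such that $\varphi(v_m)=\sum_k\chi_{m-k}((A-\lambda_i)v_k-2\eta v_{k-1})$ identically. This means that
$$
(A^*-\lambda_i)\chi_0=\varphi\quad\text{and}\quad(A^*-\lambda_i)\chi_k=2\eta\chi_{k-1}\quad(1\le k\le m).
$$
By weak$^*$ compactness, there is an infinite bounded sequence $(\chi_k)$ which satisfies these equations. Then $\chi(z):=\sum_k((z-\lambda_i)/2\eta)^k\chi_k$ solves \eqref{eq:localres} on $\D_i$. These discs cover $\Sigma_0$.

If $z_0\notin\Sigma_0$, then $A-z_0$ is Fredholm and $\varphi$ annihilates every $\ker(A-z_0)^k$. Hence $\varphi$ belongs to the closed subspace $W:=\bigcap_k\ran(A^*-z_0)^k$. Since $A^*-z_0$ has finite-dimensional kernel, it maps $W$ onto $W$. The open mapping theorem gives a sequence $(\chi_k)$ of at most exponential growth with $(A^*-z_0)\chi_0=\varphi$ and $(A^*-z_0)\chi_k=\chi_{k-1}$. So $\sum_k(z-z_0)^k\chi_k$ solves \eqref{eq:localres} near $z_0$.

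The local solutions agree on overlaps, because $A^*-z$ is injective for a dense set of $z$. They define an entire function which equals $(A^*-z)^{-1}\varphi$ for large $|z|$. By Liouville's theorem it vanishes, and so $\varphi=0$.
\end{proof}

\subsection{The model}
Let $\mathcal H$ be the Hilbert space with orthonormal basis $e^i_{l,k}$, where $1\le i\le r$ and $l,k\in\omega$. Define
$$
De^i_{l,k}:=\lambda_ie^i_{l,k},\qquad Se^i_{l,k}:=e^i_{l,k-1}\ \ (k\ge1),\qquad Se^i_{l,0}:=0 .
$$
For fixed $i$ and $l$, the closed span of the $e^i_{l,k}$ is called a \emph{strand}. On the $\ell_1$-sum $\hat X:=X\oplus\mathcal H$, consider the operator $\hat A:=A\oplus(D+2\eta S)$.

A \emph{state} is a pair $(B,P)$ with the following properties:
\begin{enumerate}[label={\rm (\textsc{s}\arabic*)}]
\item $B=\hat A+L$, where $L$ has finite rank and vanishes on $E$;
\item $P\supseteq E$ is a finite-dimensional invariant subspace of $B$, the eigenvalues of $B|_P$ lie in $\mathcal O$, and those in $\Omega$ are simple;
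\item\label{S3} there is a finite-dimensional subspace $\mathcal H'\subseteq\mathcal H$, invariant under $D+2\eta S$, such that $P+\ran L\subseteq X\oplus\mathcal H'$, and all but finitely many strands are orthogonal to $\mathcal H'$ and contained in $\ker L$.
\end{enumerate}
A state $(B',P')$ \emph{refines} $(B,P)$ if $P\subseteq P'$ and $B'=B$ on $P$.

\begin{lem}\label{lem:start}
For each $\delta>0$ there is a state $(B,P)$ with $\|B-\hat A\|<\delta$ and $\operatorname{dist}(y,P)<\delta$.
\end{lem}
\begin{proof}
Fix a small $t>0$. By Lemma \ref{lem:dense}, there is $v+\sum_iv_{i,m}\in\mathcal C_{t^2}$ within $t$ of $y$. Let $F$ be the smallest $A$-invariant subspace containing $E$ and $v$. It is finite-dimensional and $\sigma(A|_F)\subseteq\mathcal O$. Put the operator induced on $F/E$ in triangular form and change its diagonal entries slightly. This gives an operator $L_0$ on $X$, with range in $F$ and vanishing on $E$, such that the eigenvalues of $A+L_0$ on $F/E$ are distinct points of $\mathcal O\setminus\sigma(A|_E)$. We extend $L_0$ by zero on $\mathcal H$. By \eqref{eq:defect}, we can take it so small that $\|L_0\|\le t$ and the vectors
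$$
d_{i,k}:=(A+L_0-\lambda_i)v_{i,k}-2\eta v_{i,k-1}
$$
satisfy $\sum_{i,k}\|d_{i,k}\|\le2t^2$. Let $(e^i_{l,k})^*$ denote the coordinate functionals, extended by zero on $X$, and put
$$
B:=\hat A+L_0-t^{-1}\sum\nolimits_{i,k}d_{i,k}\otimes(e^i_{0,k})^* .
$$
Then $\|B-\hat A\|\le3t$. The vectors $w_{i,k}:=v_{i,k}+te^i_{0,k}$, with $w_{i,-1}:=0$, satisfy $(B-\lambda_i)w_{i,k}=2\eta w_{i,k-1}$. Let $P$ be spanned by $F$ and all the $w_{i,k}$. Since no $\lambda_i$ lies in $\Omega$, the pair $(B,P)$ is a state. Lastly, $\operatorname{dist}(y,P)\le(r+1)t$.
\end{proof}

Let $\mathcal G$ be the family consisting of the discs $\D_i$ and the components of $\Omega$. The next lemma moves an eigenvalue inside a member of $\mathcal G$.

\begin{lem}\label{lem:move}
Let $(B,P)$ be a state, and let $v\in P$ be a root vector with eigenvalue $\mu\in G$, where $G\in\mathcal G$. Let $Z\subseteq G$ have an accumulation point in $G$, and fix $\delta>0$. Then there is a refinement $(B',P')$, with $\|B'-B\|<\delta$, such that $v$ is within $\delta$ of a finite sum of eigenvectors in $P'$ whose eigenvalues belong to $Z\setminus\sigma(B|_P)$.

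If $G$ is one of the discs $\D_i$ and $\lambda\in G\cap\Sigma_0$, then the same holds with root vectors of eigenvalue $\lambda$ in place of these eigenvectors.
\end{lem}
\begin{proof}
First, suppose that $G=\D_i$. Choose a strand, with indices $(i,l)$, which is orthogonal to $\mathcal H'$ and contained in $\ker L$. For a small $t>0$, put $B':=B+t\,v\otimes(e^i_{l,0})^*$, so that $B'=B$ on $P$. For $z\in G\setminus\{\mu\}$, define
$$
w(z):=\sum_{k\ge0}\Big(\frac{z-\lambda_i}{2\eta}\Big)^ke^i_{l,k}+t\sum_{k\ge0}\frac{(B-\mu)^kv}{(z-\mu)^{k+1}} ,
$$
where the second sum is finite. The operator $B'-z$ maps the first term to $tv$ and the second one to $-tv$. So $w$ is a meromorphic function on $G$, with residue $tv$ at $\mu$, and $B'w(z)=zw(z)$.

If a functional $\varphi$ annihilates $w(z)$ for all $z\in Z\setminus\sigma(B|_P)$, then $\varphi\circ w$ vanishes identically, hence $\varphi(v)=0$. Thus $v$ lies in the closed span of these eigenvectors. We obtain $P'$ by adding finitely many of them to $P$. Their eigenvalues are new and distinct, so $(B',P')$ is a state. For the last assertion there is nothing to prove if $\lambda=\mu$. Otherwise, we argue in the same way with the Taylor coefficients of $w$ at $\lambda$. They form a Jordan chain with eigenvalue $\lambda\notin\Omega$.

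Now suppose that $G$ is a component of $\Omega$. Then $\mu$ is a simple eigenvalue of $B|_P$, so $v$ is an eigenvector. By \ref{S3}, the space $Y:=X\oplus\mathcal H'$ is invariant under $B$. For $z\in G$, the operator $B|_Y-z$ is Fredholm with the same index $n\ge1$ as $T-z$. By Lemma \ref{lem:onto}, there is a small finite-rank operator on $Y$, vanishing on $P$, whose addition makes $B|_Y-\mu$ onto. Extend it by zero on the orthogonal complement of $\mathcal H'$, and add it to $B$ to obtain $B'$.

Choose $\Gamma:Y\to\C^n$ which is bijective on $\ker(B'|_Y-\mu)$. The operators $u\mapsto((B'-z)u,\Gamma u)$, from $Y$ to $Y\oplus\C^n$, are Fredholm for $z\in G$ and invertible for $z=\mu$. By \ref{Fmero}, the preimage $w(z)$ of $(0,\Gamma v)$ is meromorphic on $G$. It satisfies $B'w(z)=zw(z)$ and $w(\mu)=v$. We conclude as before, omitting the poles of $w$ from $Z$.
\end{proof}

\begin{lem}\label{lem:model}
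For each $\delta>0$ there are a state $(B,P)$ and finitely many root vectors $w_j\in P$ such that $\|B-\hat A\|<\delta$, $\|y-\sum_jw_j\|<\delta$, and $\sigma(B|_P)\subseteq\Sigma$. The eigenvalues of the $w_j$ are as in Theorem \ref{thm:closing}, and in case \ref{cb} the $w_j$ are eigenvectors.
\end{lem}
\begin{proof}
Call $G\in\mathcal G$ \emph{terminal} if $\Lambda\cap G$ has an accumulation point in $G$. In case \ref{ca}, a disc $\D_i$ which meets $\Lambda\cap\Sigma_0$ is also called terminal.

Let $\mathcal O'$ be a component of $\mathcal O$. Then $\Sigma\cap\mathcal O'$ is a nonempty clopen subset of $\Sigma$, hence it is compact. In case \ref{cb}, it contains an accumulation point of $\Lambda$. In case \ref{ca}, it contains a point of $\Lambda$, which lies either in $\Sigma_0$ or in an open arc contained in $\Lambda\cap\Omega$. In all cases, $\mathcal O'$ contains a terminal member of $\mathcal G$. By connectedness, every $G\in\mathcal G$ is joined to a terminal member by a finite chain in which consecutive members intersect.

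We claim that, in any state, a root vector in $P$ with eigenvalue in $G$ can be approximated by a finite sum of root vectors of the required kind, after an arbitrarily small refinement. We use induction on the length of the shortest chain. If $G$ is terminal, this is Lemma \ref{lem:move}. Otherwise, let $G'$ be the next member of the chain and apply Lemma \ref{lem:move} with $Z=G\cap G'$. Then apply the induction hypothesis to the resulting eigenvectors, one after the other. A refinement does not alter the vectors already obtained, so the claim follows.

To conclude, start from Lemma \ref{lem:start}. Write a vector of $P$ close to $y$ as a sum of root vectors, and apply the claim to each of them in turn. Finally, replace $P$ by the smallest invariant subspace which contains $E$ and the resulting vectors $w_j$.
\end{proof}

\subsection{Back to the original space}
\begin{proof}[Proof of Theorem \ref{thm:closing}]
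Put $C:=C(r)$ and $\beta:=\sup\{\|(A-z)^{-1}\|:z\notin\Sigma^{4\eta}\}<\infty$. Fix $\delta>0$, small in terms of $\varepsilon$, $\eta$, $C$, and $\beta$ only. Let $B=\hat A+L$, $P$, and $w_j$ be given by Lemma \ref{lem:model}.

For a large integer $m$, let $H$ be the span of the $e^i_{l,k}$ with $l,k<m$, split into blocks $H_i$ according to the index $i$. It is invariant under $D$ and $S$. Let $\pi_m$ be the coordinate projection of $\hat X$ onto $X\oplus H$. Apply Proposition \ref{prop:blocks} with $\|(A-\lambda_i)|_{Y_i}\|\le\theta$, and with $V$ vanishing on the $X$-components of all vectors in $P$. Define $\iota:\hat X\to X$ and $\pi:X\to\hat X$ by
$$
\iota w:=x+Uh\ \ \text{if }\pi_mw=(x,h),\qquad\pi x:=(x-UVx,Vx).
$$
Both have norm at most $3C^2$, and $\pi\iota=\pi_m$ on $P$. With $A_1$ as in \eqref{eq:A1}, set
$$
A_2:=A_1+2\eta\,USV,\qquad A_3:=A_2+\iota L\pi .
$$
The operator $A_2$ agrees with $A$ on $\ker V$, and $A_2U=U(D+2\eta S)$. Hence
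$$
A_3\iota w=\iota B\pi_mw\quad\text{for all }w\in P .
$$
Fix a projection $Q$ of $\hat X$ onto $P$, independent of $m$. Since $\pi_m\to I$ on the finite-dimensional space $P$, the operator $Q\pi_m|_P$ has an inverse of norm at most $2$ for large $m$. Then $R:=(Q\pi_m|_P)^{-1}Q\pi$ maps $X$ to $P$, satisfies $R\iota=I$ on $P$, and is bounded independently of $m$. Define
$$
A':=A_3-\iota B(\pi_m-I)R .
$$
We have $A'\iota=\iota B$ on $P$, and $\|A'-A_3\|\to0$ as $m\to\infty$. The map $\iota$ is injective on $P$ and is the identity on $X$. Therefore, with $E':=\iota[P]$, the pair $(A',E')$ is an extension of $(A,E)$. The vectors $y_j:=\iota w_j$ are of the required kind, and $\|y-\sum_jy_j\|\le3C^2\delta<\varepsilon$. Moreover,
$$
\|A'-A\|\le\theta\sqrt r\,C^2+2\eta\,c(r)+9C^4\delta+\|A'-A_3\|,
$$
which is less than $\kappa(\eta)$ for small $\delta$ and $\theta$ and large $m$.

It remains to locate the spectrum. Let $z\notin\Sigma^{4\eta}$. For small $\theta$ we have $\|(A_1-z)^{-1}\|\le2\beta$. The operator $N:=2\eta(D-z)^{-1}S$ on $H$ has norm at most $1/2$, and
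$$
A_2-z=(A_1-z)(I+UNV),\qquad(I+UNV)^{-1}=I+U\big((I+N)^{-1}-I\big)V .
$$
Thus $\|(A_2-z)^{-1}\|\le2\beta(1+C^2)$. This bound does not depend on $L$ or $m$, while $\|A'-A_2\|\le9C^4\delta+\|A'-A_3\|$. By the choice of $\delta$, the operator $A'-z$ is invertible for all such $z$ once $m$ is large.
\end{proof}

\section{Proof of the main result and applications}\label{sec:applications}

\subsection{The perturbation theorem}
We first iterate the closing lemma.

\begin{prop}\label{prop:limit}
Let $T$ satisfy \eqref{W}, and let $\Lambda$ satisfy \ref{ca} or \ref{cb}. Then $T$ has a compact perturbation $A$ whose root vectors with eigenvalue in $\Lambda$ and with a tame chain span a dense subspace. In case \ref{cb}, the same is true of the eigenvectors with these properties. If $\sigma(T)=\Sigma$, then $\|A-T\|$ can be made arbitrarily small.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$. By \eqref{eq:kappa}, there are $\eta_j>0$ with $\sum_{j\in\omega}(\kappa(\eta_j)+\kappa(4\eta_j))<\varepsilon$. We construct admissible pairs $(A_j,E_j)$, each extending the previous one, with $\sigma(A_j)\subseteq\Sigma^{\eta_j}$. Set $E_0:=\{0\}$. If $\sigma(T)=\Sigma$, set $A_0:=T$. Otherwise, obtain $A_0$ from $T$ by Proposition \ref{prop:removal} with a large $\eta$. Let $(x_j)$ be a dense sequence in $X$. We pass from $j$ to $j+1$ in three steps.
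\begin{enumerate}[label={\rm (\arabic*)}]
\item Apply Theorem \ref{thm:closing} to approximate $x_j$ within $2^{-j}$ by a sum of root vectors. This costs at most $\kappa(\eta_j)$. Append those vectors whose eigenvalue lies in $\Sigma_0$ to a list $v^1,v^2,\ldots$, which is initially empty.
\item Apply Proposition \ref{prop:removal} to bring the spectrum from $\Sigma^{4\eta_j}$ into $\Sigma^{\eta_{j+1}}$. This costs at most $\kappa(4\eta_j)$.
\item Each vector $v^s$ currently on the list has a finite chain $v^s_0=v^s,\ldots,v^s_{k-1}$ for its eigenvalue. Add one more element $v^s_k$ by Lemma \ref{lem:chain}, with $\theta=\varepsilon2^{-s}k^{-2}$.
\end{enumerate}
The total cost is at most $\varepsilon+2\varepsilon\sum_{s,k\ge1}2^{-s}k^{-2}<5\varepsilon$. Hence $(A_j)$ converges to a compact perturbation $A$ of $T$, with $\|A-A_0\|<5\varepsilon$ and $A=A_j$ on $E_j$. The vectors produced in the steps (1) are root vectors of $A$, or eigenvectors in case \ref{cb}, and they span a dense subspace. Each $v^s$ has an infinite chain with $\|v^s_k\|=\|v^s\|(2^s/\varepsilon)^k(k!)^2$, which is tame.

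Lastly, consider one of these vectors whose eigenvalue $\lambda$ lies in $\Omega$. For all large $j$ we have $\lambda\in\sigma(A_j|_{E_j})$. So the root vectors which approximate $x_j$ have eigenvalues different from $\lambda$, and hence they belong to $\ran(A-\lambda)$. Thus the Fredholm operator $A-\lambda$ has dense range, and therefore it is onto. The open mapping theorem gives a chain of at most exponential growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a compact perturbation $A$ of $T$ is hypercyclic. Then $A-z$ has dense range for all $z$, so \eqref{W} holds and $\sigma(A)=\Sigma(T)$. The restriction of $A$ to the spectral subspace of a nonempty clopen set is hypercyclic, so this set meets $\T$, see \cite[Chapter 1]{BM}. If $A$ is $\mathsf{I}$-hypercyclic, then Proposition \ref{prop:necessary} applies. If $A$ is chaotic, then so is the restriction. Its spectrum contains infinitely many roots of unity, since otherwise one of its powers would be the identity. This proves that the conditions are necessary.

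Conversely, apply Proposition \ref{prop:limit}. For \ref{m1} we use case \ref{ca}. For \ref{m2} we use case \ref{cb} with $\Lambda=\Sigma\cap\T$. For \ref{m3} we use case \ref{cb}, with $\Lambda$ the set of roots of unity in $\Sigma$. Each time, the spaces $\ker(A-\lambda)^k\cap\ran(A-\lambda)^k$, with $\lambda\in\T$ and $k\ge1$, span a dense subspace. By \cite[Theorem 2.2]{BM}, this implies that $A$ is mixing. In \ref{m2} and \ref{m3}, the operator $A$ is frequently hypercyclic by Proposition \ref{prop:criterion}, and hence $\mathsf{I}$-hypercyclic. In \ref{m3}, its periodic points are dense.
\end{proof}

\subsection{Limits of chaotic operators}
The spectrum of a frequently hypercyclic operator need not contain roots of unity, so compact perturbations are not always enough to produce chaos. A small change by the functional calculus removes this obstruction.

\begin{cor}\label{cor:limit}
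Let $X$ have nontrivial type, and let $T$ be reiteratively hypercyclic. Then\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item $T+K$ is mixing and frequently hypercyclic for some arbitrarily small compact operator $K$\textup{;}
\item $T$ is a norm limit of operators which are chaotic, mixing, and frequently hypercyclic.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\sigma(T)=\Sigma(T)$, the first item follows from Theorem \ref{thm:main}\ref{m2}. For the second, recall that every nonempty clopen subset of $\sigma(T)$ meets $\T$ in an infinite set. If $\T\subseteq\sigma(T)$, every such subset contains $\T$, and Theorem \ref{thm:main}\ref{m3} applies directly.

Otherwise, fix $a\in\T\setminus\sigma(T)$ and set $\phi(z):=i(a+z)/(a-z)$, which is real and injective on $\T\setminus\{a\}$. Let $(z_j)_{j\ge1}$ be a dense sequence of distinct points of $\sigma(T)\cap\T$. Fix $\delta>0$ and $R>\max_{\sigma(T)}|\phi|$. Define
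$$
g(s):=\sum_{j\ge1}t_j\prod_{l<j}(s-\phi(z_l)),\qquad f(z):=z\,e^{ig(\phi(z))},
$$
where the real numbers $t_j$ are chosen recursively as follows. The $j$-th term of $g$ is at most $\delta2^{-j}$ in modulus on $\D(0,R+j)$, and $f(z_j)$ is a root of unity. This is possible because $g(\phi(z_j))$ depends only on $t_1,\ldots,t_j$, with a nonzero coefficient of $t_j$.

The function $f$ is holomorphic and nonconstant on $\C\setminus\{a\}$, and $f(T)\to T$ as $\delta\to0$. For every $w\in\C$, the operator $f(T)-w$ is a product of an invertible operator and finitely many operators $T-z$, so it has dense range. Hence $f(T)$ satisfies \eqref{W}, and $\Sigma(f(T))=\sigma(f(T))=f[\sigma(T)]$. The preimage in $\sigma(T)$ of a nonempty clopen subset of $f[\sigma(T)]$ is nonempty and clopen, so it contains infinitely many $z_j$. Since $f$ is finite-to-one on $\sigma(T)$, the subset contains infinitely many roots of unity. It remains to apply Theorem \ref{thm:main}\ref{m3} to $f(T)$.
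\end{proof}

Chaotic operators are reiteratively hypercyclic \cite{Men}. So, on a space of nontrivial type, the chaotic operators, the frequently hypercyclic operators, and the $\mathsf{I}$-hypercyclic operators, for any moderate $\mathsf{I}$, have the same norm closure. The hypothesis of Corollary \ref{cor:limit} cannot be weakened to hypercyclicity: Ferenczi's uniformly convex space \cite{Fer} supports hypercyclic operators, as every $X$ does, but no chaotic one.

\subsection{Spaces which support chaotic operators}

\begin{cor}\label{cor:spaces}
Let $X$ have nontrivial type, and let $\mathsf{I}$ be a moderate ideal. Then the following are equivalent\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{s1} $X$ supports an operator which is chaotic, mixing, and frequently hypercyclic\textup{;}
\item\label{s2} $X$ supports a chaotic operator\textup{;}
\item\label{s3} $X$ supports a frequently hypercyclic operator\textup{;}
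\item\label{s4} $X$ supports an $\mathsf{I}$-hypercyclic operator\textup{;}
\item\label{s5} $X$ supports an operator $T$ which satisfies \eqref{W} and for which every nonempty clopen subset of $\Sigma(T)$ contains infinitely many points of $\T$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly \ref{s1} implies \ref{s2}, \ref{s3}, and \ref{s4}. Each of these implies \ref{s5}, by Theorem \ref{thm:main}. If \ref{s5} holds, then Theorem \ref{thm:main}\ref{m2} gives a frequently hypercyclic operator, and \ref{s1} follows from Corollary \ref{cor:limit}.
\end{proof}

Condition \ref{s5} involves no dynamics, and it is often easy to check.

\begin{cor}\label{cor:circle}
Let $X$ have nontrivial type, and suppose that $\sigma(T)$ is a perfect subset of $\T$. Then $T$ has arbitrarily small compact perturbations which are frequently hypercyclic, and $X$ supports a chaotic frequently hypercyclic operator. If $\sigma(T)=\T$, the perturbations can be chosen chaotic as well.
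\end{cor}
\begin{proof}
A nonisolated boundary point of $\sigma(T)$ belongs to $\Sigma_0(T)$, by the local constancy of the index and \ref{Fmero}. Hence $\Sigma_0(T)=\Sigma(T)=\sigma(T)$ and \eqref{W} holds. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:spaces}.
\end{proof}

\begin{rmk}
The type of $X$ was used only in Proposition \ref{prop:blocks}, so all the results hold on every space which satisfies the conclusion of that proposition. We do not know whether Corollary \ref{cor:spaces} holds for all separable complex Banach spaces.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AFV} C. Apostol, C. Foia\c{s}, and D. Voiculescu, \emph{Some results on non-quasitriangular operators. IV}, Rev. Roumaine Math. Pures Appl. \textbf{18} (1973), 487--514.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics, vol. 179, Cambridge University Press, 2009.

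\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{Bei} H.-P. Beise, \emph{On the intersection of the spectrum of frequently hypercyclic operators with the unit circle}, arXiv:1312.7465.

\bibitem{Boe} M. T. Boedihardjo, \emph{Similarity of operators on $l^p$}, arXiv:1706.08582.

\bibitem{BMP} J. Bonet, F. Mart\'{\i}nez-Gim\'enez, and A. Peris, \emph{A Banach space which admits no chaotic operator}, Bull. London Math. Soc. \textbf{33} (2001), 196--198.

\bibitem{CM} R. Cardeccia and S. Muro, \emph{Frequently recurrence properties and block families}, arXiv:2204.13542.

\bibitem{DH} K. R. Davidson and D. A. Herrero, \emph{Decomposition of Banach space operators}, Indiana Univ. Math. J. \textbf{35} (1986), 333--343.

\bibitem{DFGP} M. de la Rosa, L. Frerick, S. Grivaux, and A. Peris, \emph{Frequent hypercyclicity, chaos, and unconditional Schauder decompositions}, Israel J. Math. \textbf{190} (2012), 389--399.

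\bibitem{Fer} V. Ferenczi, \emph{A uniformly convex hereditarily indecomposable Banach space}, Israel J. Math. \textbf{102} (1997), 199--225.

\bibitem{FT} T. Figiel and N. Tomczak-Jaegermann, \emph{Projections onto Hilbertian subspaces of Banach spaces}, Israel J. Math. \textbf{33} (1979), 155--171.

\bibitem{GGK} I. Gohberg, S. Goldberg, and M. A. Kaashoek, \emph{Classes of linear operators. Vol. I}, Birkh\"auser, 1990.

\bibitem{GMM} S. Grivaux, \'E. Matheron, and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021), no. 1315.

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

\bibitem{Her1} D. A. Herrero, \emph{Limits of hypercyclic and supercyclic operators}, J. Funct. Anal. \textbf{99} (1991), 179--190.

\bibitem{Her2} D. A. Herrero, \emph{Hypercyclic operators and chaos}, J. Operator Theory \textbf{28} (1992), 93--103.

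\bibitem{HW} D. A. Herrero and Z. Y. Wang, \emph{Compact perturbations of hypercyclic and supercyclic operators}, Indiana Univ. Math. J. \textbf{39} (1990), 819--829.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{Leo} P. Leonetti, \emph{Strong universality, recurrence, and analytic P-ideals in dynamical systems}, arXiv preprint, January 2024.

\bibitem{Men} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4977--4994.

\bibitem{MW} V. D. Milman and H. Wolfson, \emph{Minkowski spaces with extremal distance from the Euclidean space}, Israel J. Math. \textbf{29} (1978), 113--131.

\bibitem{Mul} V. M\"uller, \emph{Spectral theory of linear operators and spectral systems in Banach algebras}, 2nd ed., Birkh\"auser, 2007.

\bibitem{Pis} G. Pisier, \emph{Holomorphic semigroups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

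\bibitem{Pis2} G. Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge Tracts in Mathematics, vol. 94, Cambridge University Press, 1989.

\bibitem{Shk} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 123--134.

\bibitem{Sta} J. G. Stampfli, \emph{Compact perturbations, normal eigenvalues and a problem of Salinas}, J. London Math. Soc. (2) \textbf{9} (1974), 165--175.

\end{thebibliography}
\end{document}
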